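# Real quotients of even rings: existence, uniqueness, and Real Hochschild homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quotient of an even $\mathbb E_\rho$-ring $R$ by classes in degrees $*\rho$ can be formed as an $\mathbb E_\sigma$-$R$-algebra. If $R$ is strongly even, every $\mathbb E_1$-algebra structure on a regular quotient of the underlying ring has a unique even $\mathbb E_\sigma$-refinement, and we parametrize these structures. Over a commutative base their Real topological Hochschild homology is strongly even, and we compute it for all Azumaya structures.

## 1. Introduction

Let $G=C_2$, let $\sigma$ be the sign representation, and let $\rho=1+\sigma$. For a genuine $G$-spectrum $X$, write $X^e$ for the underlying spectrum and $\pi_VX=[S^V,X]^G$.

Following [HM], $X$ is *even* if $\pi_{2m-1}X^e=0$ and $\pi_{m\rho-1}X=0$ for all $m\in\mathbb Z$. It is *strongly even* if, in addition, all restrictions $\pi_{m\rho}X\to\pi_{2m}X^e$ are isomorphisms. The spectra $MU_{\mathbb R}$, $BP_{\mathbb R}$, $k\mathbb R$, $K\mathbb R$ and the Lubin–Tate theories at $2$ are strongly even [HM, HS].

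"Commutative" means $G$-$\mathbb E_\infty$, with norms. An $\mathbb E_\sigma$-algebra is a ring with anti-involution, called a *twisted algebra* in [BD].

### Previous results

Non-equivariantly, all quotients of an even $\mathbb E_2$-ring are $\mathbb E_1$-algebras. This is due to Angeltveit [A1] for regular sequences and to Hahn–Wilson [HW] in general. The equivariant results known to us are the following.

* Hahn–Shi [HS] construct $\mathbb E_\sigma$-structures on quotients of periodic Real bordism, using the periodicity.
* Quinn–Zhu [QZ2, Theorem A] prove that $MU_{\mathbb R}/(x_i:i\in I)$ is an $\mathbb E_\sigma$-$MU_{\mathbb R}$-algebra when $I\subseteq\mathbb Z_{\ge1}$ and $|x_i|=i\rho$. They also prove a version for the norms of $MU_{\mathbb R}$.
* Basu–Das [BD, Theorem A] realize $R/(u_0,\dots,u_{n-1})$ as an $\mathbb E_\sigma$-Thom spectrum when $R$ is commutative, even and cofree, $|u_i|=i\rho$, and $1+u_0$ is a unit. For the structures on $K\mathbb R/2$ arising as Thom spectra, they show that $\mathrm{THR}^{K\mathbb R}(K\mathbb R/2)\simeq K\mathbb R/2^\infty$ [BD, Theorem C].

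These results use a commutative base, and they do not classify the structures.

### New results

Fix a family of integers $(k_i)_{i\in I}$. In §4 we construct an augmented polynomial $\mathbb E_\rho$-ring $P=\mathbb S[t_i:i\in I]$ with $|t_i|=k_i\rho$. As in [HHR, §2.4], a quotient of $R$ by classes $x_i$ means $R\otimes_P\mathbb S$, formed along a ring map with $t_i\mapsto x_i$. This is an iterated cofibre (Lemma 4.3). For one class it is the usual $R/x$.

**Theorem A (existence).** *Let $R$ be an $\mathbb E_\rho$-ring with $\pi_{m\rho-1}R=0$ for all $m$. Let $x_i\in\pi_{k_i\rho}R$, $i\in I$, be any family of classes, with arbitrary $k_i\in\mathbb Z$. Then there is an $\mathbb E_\rho$-map $P\to R$ with $t_i\mapsto x_i$, and the quotient $R\otimes_P\mathbb S$ is an $\mathbb E_\sigma$-$R$-algebra. If $R$ is commutative, the usual quotient $\bigotimes_{i\in I}R/x_i$, with tensor product over $R$, is an $\mathbb E_\sigma$-$R$-algebra.*

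This is the full Real analogue of the Hahn–Wilson theorem. For the existence of the algebra structure in [BD, Theorem A], it removes commutativity, cofreeness, finiteness of the family, the prescribed degrees and the unit condition. We do not use, or reprove, the Thom spectrum description.

For a finitely supported $w\in\mathbb N^I$, put
$$|w|=\sum_i w_i,\qquad d(w)=\sum_i w_i(k_i+1)-1 .$$
Now let $R$ be a strongly even $\mathbb E_\rho$-ring and put $R_*=\pi_*R^e$. Let $J\subset R_*$ be generated by a finite or countable regular sequence $x_1,x_2,\dots$ with $|x_i|=2k_i$. We identify each $x_i$ with its unique lift to $\pi_{k_i\rho}R$. Define two sets.

* $\mathcal Q_1(J)$ is the set of equivalence classes of $\mathbb E_1$-$R^e$-algebras $A$ whose unit induces $R_*/J\cong\pi_*A$.
* $\mathcal Q_\sigma(J)$ is the set of equivalence classes of even $\mathbb E_\sigma$-$R$-algebras $A$ with $A^e\in\mathcal Q_1(J)$.

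We fix homotopy groups rather than a module because, with several generators, the equivariant module $R\otimes_P\mathbb S$ could depend on the map $P\to R$.

**Theorem B (uniqueness and classification).**

1. *Restriction $\mathcal Q_\sigma(J)\to\mathcal Q_1(J)$ is a bijection.*
2. *Every member of $\mathcal Q_\sigma(J)$ is strongly even and has the form $R\otimes_P\mathbb S$. There is a bijection, depending on choices,*
$$\mathcal Q_\sigma(J)\cong\prod_{|w|\ge2}(R_*/J)_{2d(w)} .$$
3. *If $A\in\mathcal Q_\sigma(J)$ and $C$ is any even $\mathbb E_\sigma$-$R$-algebra, then every $\mathbb E_1$-$R^e$-algebra map $A^e\to C^e$ lifts to an $\mathbb E_\sigma$-$R$-algebra map $A\to C$.*

**Theorem C (Real Hochschild homology).** *Suppose also that $R$ is commutative, and let $A\in\mathcal Q_\sigma(J)$.*

1. *$\mathrm{THR}^R(A)$ is strongly even. It has an exhaustive filtration by $R$-modules with $n$-th quotient $\bigoplus_{|w|=n}\Sigma^{(d(w)+1)\rho}A$, for $n\ge0$.*

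*Suppose further that $J=(x_1,\dots,x_r)$, and put $W=R/(x_1^\infty,\dots,x_r^\infty)$.*

2. *If $Z$ is a sum of modules $\Sigma^{m\rho}W$, then every $R^e$-linear equivalence $\mathrm{THH}^{R^e}(A^e)\simeq Z^e$ lifts to an $R$-linear equivalence $\mathrm{THR}^R(A)\simeq Z$.*
3. *Suppose $A^e$ is Azumaya, meaning that $A^e\otimes_{R^e}(A^e)^{\mathrm{op}}\to\mathrm{End}_{R^e}(A^e)$ is an equivalence. Then*
$$\mathrm{THR}^R(A)\simeq\Sigma^{(k_1+\dots+k_r)\rho}\,R/(x_1^\infty,\dots,x_r^\infty).$$

For example, $K\mathbb R/2$ has exactly $2^{\aleph_0}$ inequivalent twisted $K\mathbb R$-algebra structures, and all of them have relative $\mathrm{THR}$ equivalent to $K\mathbb R/2^\infty$. Section 7 gives this and its analogue at every height.

The proofs rest on a cell decomposition of $P$, and simultaneously of the pair $(P,\mathbb S)$, with cells of dimension $*\rho$. Several ideas have non-equivariant precedents. The construction of $P$ follows [Lu, HW]. Even $\mathbb E_2$-cell structures on polynomial rings appear in [ABM] and [Wa, Appendix B]. Our use of the fibre of the unit is inspired by Hopkins and Lurie's description of Morava $K$-theories as Thom spectra [HL]. For Morava $K$-theory, a non-equivariant count like that in Theorem B(2) appears in [A2]. The Morita argument for Theorem C(3) follows [DG, BL, A1].

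## 2. Preliminaries

Write $\Phi$ for geometric fixed points and $N$ for the norm. We abbreviate $N(X^e)$ to $NX$. The functors $(-)^e$ and $\Phi$ are symmetric monoidal, preserve colimits, and jointly detect equivalences. There is a symmetric monoidal equivalence $\Phi NX\simeq X^e$ [HHR].

**Lemma 2.1.**

(a) *If $X$ is even, then $\pi_{m\rho}X\to\pi_{2m}X^e$ is injective. An even $X$ is strongly even if and only if $\pi_{m\rho-2}X=0$ for all $m$.*

(b) *Strongly even spectra are closed under $\Sigma^{\pm\rho}$, sums, products, extensions and filtered colimits.*

(c) *Let $f:X\to Y$ be a map of strongly even spectra. If $\pi_*f^e$ is injective, the cofibre is strongly even. If it is surjective, the fibre is strongly even. If it is bijective, $f$ is an equivalence.*

*Proof.* The cofibre sequence $G_+\to S^0\to S^\sigma$ gives an exact sequence
$$\pi_{(m+1)\rho-1}X\to\pi_{m\rho}X\to\pi_{2m}X^e\to\pi_{(m+1)\rho-2}X\to\pi_{m\rho-1}X .$$
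This proves (a), which implies (b).

For (c), suppose $\pi_*f^e$ is injective. The cofibre has even underlying homotopy, and its $\pi_{m\rho-1}$ lies between $\pi_{m\rho-1}Y=0$ and $\pi_{m\rho-2}X=0$. Its restriction maps are onto because those of $Y$ are. Hence it is strongly even.

If $\pi_*f^e$ is surjective, so is $\pi_{*\rho}f$. The fibre then has even underlying homotopy and vanishing $\pi_{*\rho-1}$ and $\pi_{*\rho-2}$. The last assertion is [HM, Lemma 3.4]. ∎

### Algebras

We use the standard formalism of algebras over $G$-operads [NS, QZ1], both in $G$-spectra and in $\mathbb N$-graded $G$-spectra with Day convolution. We call the grading *weight*.

These algebras form presentable $\infty$-categories, symmetric monoidal under $\otimes$. The forgetful functors are monadic and preserve sifted colimits. The free $\mathbb E_V$-algebra is
$$F_VX=\bigoplus_{r\ge0}\mathrm{Conf}_r(V)_+\otimes_{\Sigma_r}X^{\otimes r}.$$
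Forgetting weights, passing to weight zero, and passing to underlying spectra all preserve free constructions and colimits of algebras. A graded algebra is *connected* if its weight zero part is $\mathbb S$. It then has a unique graded augmentation. An overline denotes the fibre of an augmentation.

The product of little intervals in $\mathbb R$ and in $\sigma$ makes an $\mathbb E_\rho$-ring $R$ an associative algebra in $\mathrm{Alg}_{\mathbb E_\sigma}$. An *$\mathbb E_\sigma$-$R$-algebra* is a left $R$-module $A$ in $\mathrm{Alg}_{\mathbb E_\sigma}$. Equivalently, it is an $\mathbb E_\sigma$-algebra in left $R$-modules, for the monoidal structure of [QZ1, Theorem A].

We call such an $(R,A)$ a *pair*. Pairs form a presentable $\infty$-category in which limits and sifted colimits are computed on $G$-spectra. Put
$$\mathrm{Ker}(R,A)=\mathrm{fib}(R\to A).$$

Let $(Q,C)$ be a pair and $\varphi:Q\to R$ an $\mathbb E_\rho$-map. The bar construction in $\mathrm{Alg}_{\mathbb E_\sigma}$ makes $R\otimes_QC$ an $\mathbb E_\sigma$-$R$-algebra. Algebra maps $R\otimes_QC\to A$ are the same as maps of pairs $(Q,C)\to(R,A)$ over $\varphi$.

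**Lemma 2.2.** *Let $T$ be a connected graded associative algebra in $G$-spectra, and let $M$ be a graded left $T$-module. Then $M$ has an exhaustive filtration with quotients $T\otimes(\mathbb S\otimes_TM)_n$, for $n\ge0$. In particular, $\mathbb S\otimes_T-$ detects equivalences.*

*Proof.* Put $M(0)=M$ and
$$M(n+1)=\mathrm{cofib}\big(T\otimes M(n)_n\to M(n)\big).$$
Inductively, $M(n)$ is concentrated in weights $\ge n$, and $\mathbb S\otimes_TM(n)$ is the part of $\mathbb S\otimes_TM$ in weights $\ge n$. Thus $M(n)_n\simeq(\mathbb S\otimes_TM)_n$. The fibres of $M\to M(n+1)$ form the required filtration. ∎

## 3. Two bar constructions

An $\mathbb E_\sigma$-algebra $C$ is a left $NC$-module. On geometric fixed points this gives an action
$$C^e\otimes\Phi C\to\Phi C. \tag{1}$$
Operations act diagonally on tensor products of algebras, so (1) is a symmetric monoidal natural transformation in $C$.

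For an augmented $\mathbb E_\rho$-ring $Q$ and an augmented $\mathbb E_\sigma$-algebra $C$, define
$$BQ=\mathbb S\otimes_Q\mathbb S,\qquad B^\sigma C=\mathbb S\otimes_{NC}C,\qquad KQ=\overline{B^\sigma BQ}.$$
Here $BQ$ is an augmented $\mathbb E_\sigma$-algebra. Both $B$ and $B^\sigma$ preserve tensor products and sifted colimits. Moreover,
$$(B^\sigma C)^e\simeq\mathbb S\otimes_{C^e}\mathbb S,\qquad \Phi B^\sigma C\simeq\mathbb S\otimes_{C^e}\Phi C. \tag{2}$$
In the graded case, the weights of $C^e\simeq\Phi NC$ are doubled in (1) and in the second formula of (2).

**Lemma 3.1.** *The action (1) induces equivalences*
$$F_1(X^e)\otimes(\mathbb S\oplus\Phi X)\xrightarrow{\ \simeq\ }\Phi F_\sigma X,\qquad F_2(X^e)\otimes F_1(\Phi X)\xrightarrow{\ \simeq\ }\Phi F_\rho X .$$

*Proof.* For $2a+b=r$, choose an involution in $\Sigma_r$ with $a$ transpositions. Let $\Gamma_{a,b}\subset G\times\Sigma_r$ be its graph and $Z_{a,b}=(C_2\wr\Sigma_a)\times\Sigma_b$ its centralizer. For a $\Sigma_r$-free $(G\times\Sigma_r)$-complex $E$, inclusion of fixed points gives the usual equivalence
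$$\bigoplus_{2a+b=r}E^{\Gamma_{a,b}}_+\otimes_{Z_{a,b}}\big((X^e)^{\otimes a}\otimes(\Phi X)^{\otimes b}\big)\simeq\Phi\big(E_+\otimes_{\Sigma_r}X^{\otimes r}\big).$$
Indeed, it suffices to check this on orbits. For a free orbit both sides vanish. For $(G\times\Sigma_r)/\Gamma_{a,b}$ it is the formula for $\Phi((NX)^{\otimes a}\otimes X^{\otimes b})$.

Take $E=\mathrm{Conf}_r(V)$ with $V=\sigma$ or $\rho$. The complement of $V^G$ consists of two open half-spaces exchanged by $G$. Call one of them $H$. Then
$$E^{\Gamma_{a,b}}/C_2^a=\mathrm{Conf}_a(H)\times\mathrm{Conf}_b(V^G).$$
The action (1) inserts a configuration into a box in $H$, together with its mirror image. The inclusion of that box in $H$ is an equivalence on configuration spaces. Since $V^G$ is a point for $V=\sigma$ and a line for $V=\rho$, the claims follow. ∎

**Proposition 3.2.** *There are natural equivalences*
$$\overline{B^\sigma F_\sigma X}\simeq\Sigma^\sigma X,\qquad BF_\rho X\simeq F_\sigma\Sigma X,\qquad KF_\rho X\simeq\Sigma^\rho X .$$
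*The functors $B$ and $K$ preserve all colimits of augmented algebras. The same holds for graded objects.*

*Proof.* Give $X$ weight one. If $X$ is already graded, use an additional grading.

By (2) and Lemma 3.1, $B^\sigma F_\sigma X$ has underlying spectrum $\mathbb S\oplus\Sigma X^e$ and geometric fixed points $\mathbb S\oplus\Phi X$. It therefore vanishes in weights $\ge2$. Its weight one part is the cofibre of the fold map
$$(NF_\sigma X)_1=G_+\otimes X\to X,$$
which is $\Sigma^\sigma X$. This proves the first formula.

Put $Q=F_\rho X$. The weight one part of $BQ$ is $\Sigma X$, so we obtain a map $f:F_\sigma\Sigma X\to BQ$. It is classical that $f^e$ is an equivalence: one more bar construction turns both sides into $\mathbb S\oplus\Sigma^2X^e$ [HA, Proposition 5.2.3.15], and the bar construction detects equivalences of connected graded algebras.

Because (1) is monoidal, the equivalence $Q^e\otimes F_1(\Phi X)\to\Phi Q$ is a map of augmented associative algebras. Applying the bar construction shows that the action map
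$$(BQ)^e\otimes(\mathbb S\oplus\Sigma\Phi X)\to\Phi BQ$$
is an equivalence. Comparison with the first equivalence of Lemma 3.1 shows that $\Phi f$ is an equivalence. This proves the second formula, and the third follows.

Thus $B$ and $K$ preserve coproducts of free algebras. They also preserve sifted colimits. Free simplicial resolutions then show that they preserve all coproducts, hence all colimits. ∎

The next proposition turns a cell structure on $Q$ into one on the pair $(Q,\mathbb S)$.

**Proposition 3.3.**

(a) *The functor $Q\mapsto(Q,\mathbb S)$ from connected graded $\mathbb E_\rho$-rings to pairs preserves colimits.*

(b) *For every $G$-spectrum $X$ and every pair $(R,A)$, restriction along $X\to\mathrm{Ker}(F_\rho X,\mathbb S)$ gives an equivalence*
$$\mathrm{Map}\big((F_\rho X,\mathbb S),(R,A)\big)\simeq\mathrm{Map}\big(X,\mathrm{Ker}(R,A)\big).$$

*Proof.* On graded pairs with both entries connected, consider the functors
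$$p(Q,C)=Q,\qquad u(Q,C)=\mathbb S\otimes_QC,$$
with values in connected graded algebras. They have right adjoints $Q\mapsto(Q,\mathbb S)$ and $C\mapsto(\mathbb S,C)$, so they preserve colimits. They jointly detect equivalences by Lemma 2.2. We have $p(Q,\mathbb S)=Q$ and $u(Q,\mathbb S)=BQ$. So (a) follows from Proposition 3.2 after forgetting weights.

The functor $\mathrm{Ker}$ preserves limits and filtered colimits, so it has a left adjoint $L$. Giving $X$ weight one makes $LX$ a connected graded pair. Since
$$\mathrm{Ker}(Q,\mathbb S)=\overline Q,\qquad \mathrm{Ker}(\mathbb S,C)=\Sigma^{-1}\overline C,$$
adjunction gives $pLX=F_\rho X$ and $uLX=F_\sigma\Sigma X$.

Put $Q=F_\rho X$, and consider the canonical map $LX\to(Q,\mathbb S)$. Applying $p$ gives the identity. Applying $u$ gives the graded map $F_\sigma\Sigma X\to BQ$ determined by
$$X\to\overline Q\to\mathbb S\otimes_Q\overline Q=\mathrm{Ker}(\mathbb S,BQ).$$
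This composite is an equivalence in weight one. By Proposition 3.2, $BQ$ is free on its weight one part, so the map $F_\sigma\Sigma X\to BQ$ is an equivalence. Hence $LX\simeq(F_\rho X,\mathbb S)$, which is (b). ∎

## 4. Polynomial rings and the proof of Theorem A

Let $z:\mathbb{CP}^\infty\to\Omega^\infty\Sigma^\rho K\mathbb R$ be a Real orientation, where $G$ acts on $\mathbb{CP}^\infty$ by conjugation. We have $\Omega^\rho\mathbb{CP}^\infty\simeq\underline{\mathbb Z}$. The Real $J$-homomorphism is a $G$-$\mathbb E_\infty$-map [QZ1, Appendix A.2]. For $k\in\mathbb Z$ we therefore get an $\mathbb E_\rho$-map
$$\underline{\mathbb N}\subset\underline{\mathbb Z}\xrightarrow{\ \Omega^\rho(kz)\ }\Omega^\infty K\mathbb R\longrightarrow\mathrm{Pic}(\mathrm{Sp}^G),\qquad n\mapsto S^{nk\rho}.$$
By the universal property of Day convolution, this defines a connected graded $\mathbb E_\rho$-ring
$$\mathbb S[t]=\bigoplus_{n\ge0}S^{nk\rho}.$$
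Its multiplication maps between individual weights are equivalences. As an associative algebra it is therefore free on $S^{k\rho}$.

Let $P=\bigotimes_{i\in I}\mathbb S[t_i]$, where $t_i$ has degree $k_i\rho$ and weight one. An infinite tensor product means the filtered colimit of the finite ones.

**Lemma 4.1.** $(B^\sigma BP)_n\simeq\bigoplus_{|w|=n}S^{(d(w)+1)\rho}$.

*Proof.* The functor $B^\sigma B$ preserves tensor products and filtered colimits, so it suffices to treat one variable. Then $\Lambda=B\mathbb S[t]$ is $\mathbb S\oplus S^{k\rho+1}$, in weights $0$ and $1$.

Put $Y=(B^\sigma\Lambda)_n$. This is a finite $G$-spectrum, because the skeletal filtration of the bar construction is finite in each weight. By (2),
$$Y^e\simeq(\Sigma S^{2k+1})^{\otimes n}=S^{2n(k+1)}.$$

Now double the weights of $\Lambda^e$. Then $\mathbb S\otimes_{\Lambda^e}\mathbb S$ is $S^{2a(k+1)}$ in weight $2a$ and zero in odd weights. The module $\Phi\Lambda$ is an extension of two trivial modules, namely $\mathbb S$ in weight $0$ and $S^{k+1}$ in weight $1$. So (2) gives $\Phi Y\simeq S^{n(k+1)}$ for both parities of $n$.

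The evaluation map of the dualizable object $Y$ is thus an equivalence after $(-)^e$ and after $\Phi$. Hence $Y$ is invertible. By [FLM], the kernel of the dimension homomorphism $\pi_0\mathrm{Pic}(\mathrm{Sp}^{C_2})\to\mathbb Z^2$ is the Picard group of the Burnside ring $\mathbb Z[y]/(y^2-2y)$. That ring is isomorphic to $\mathbb Z[C_2]$ and has trivial Picard group. Therefore $Y\simeq S^{n(k+1)\rho}$. ∎

**Theorem 4.2.** *There are connected graded $\mathbb E_\rho$-rings*
$$\mathbb S=P^{(0)}\to P^{(1)}\to P^{(2)}\to\cdots$$
*with colimit $P$, such that $P^{(1)}$ is free on the $t_i$ and*
$$P^{(n)}=P^{(n-1)}\amalg_{F_\rho X_n}\mathbb S,\qquad X_n\simeq\bigoplus_{|w|=n}S^{d(w)\rho-1}.$$
*Here $X_n$ has weight $n$ and $F_\rho X_n\to\mathbb S$ is the augmentation.*

*Proof.* Let $Q$ be connected and let $X$ have weight $n\ge1$. The coproduct $Q\amalg F_\rho X$ agrees with $Q\oplus X$ in weights $\le n$. This is clear for free $Q$, and follows in general by a free resolution.

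Given a map $X\to Q_n$, the pushout $Q\amalg_{F_\rho X}\mathbb S$ is the realization of $[q]\mapsto Q\amalg F_\rho(X^{\oplus q})$. It therefore agrees with $Q$ below weight $n$, and with $\mathrm{cofib}(X\to Q_n)$ in weight $n$.

Suppose that $P^{(n-1)}\to P$ is an equivalence below weight $n$. Define
$$X_n=\mathrm{fib}\big(P^{(n-1)}_n\to P_n\big)$$
and form the stated pushout. The canonical nullhomotopy gives a map $P^{(n)}\to P$, which is an equivalence in weights $\le n$. Thus $P=\operatorname{colim}P^{(n)}$. Also $X_1=\Sigma^{-1}P_1$, so $P^{(1)}=F_\rho(P_1)$.

It remains to identify $X_n$. Proposition 3.2 gives cofibre sequences
$$\Sigma^\rho X_n\to KP^{(n-1)}\to KP^{(n)}.$$
By induction, $KP^{(n)}$ is concentrated in weights $\le n$, and its weight $n$ part is $\Sigma^{\rho+1}X_n$. The weight $n$ part of $KQ$ depends only on the weights $\le n$ of $Q$. Hence $\Sigma^{\rho+1}X_n\simeq(KP)_n$, and Lemma 4.1 finishes the proof. ∎

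**Lemma 4.3.** *Let $P\to R$ be an $\mathbb E_\rho$-map with $t_i\mapsto x_i$. For finite $I'\subset I$, put $A_{I'}=R\otimes_{\mathbb S[t_i:i\in I']}\mathbb S$. Then $R\otimes_P\mathbb S=\operatorname{colim}A_{I'}$. For $j\notin I'$ there is a cofibre sequence of left $R$-modules*
$$\Sigma^{k_j\rho}A_{I'}\to A_{I'}\to A_{I'\cup\{j\}}$$
*whose first map takes $1$ to $x_j\cdot1$. In the setting of Theorem B, $R\otimes_P\mathbb S$ is strongly even and lies in $\mathcal Q_\sigma(J)$.*

*Proof.* Bar constructions commute with filtered colimits, which gives the first claim. For the second, regard
$$\Sigma^{k_j\rho}\mathbb S[t_j]\to\mathbb S[t_j]\to\mathbb S$$
as a cofibre sequence of left modules over $\mathbb S[t_i:i\in I']\otimes\mathbb S[t_j]$, with the first factor acting through its augmentation. Then extend scalars to $R$.

For the last claim, induct along the regular sequence. At each step the underlying homotopy is the cyclic module $R_*/(x_1,\dots,x_{j-1})$, on which the first map is the injection $x_j$. Lemma 2.1(b) and (c) apply. ∎

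**Proof of Theorem A.** The classes $x_i$ define a map $P^{(1)}\to R$. A map $P^{(n-1)}\to R$ extends over $P^{(n)}$ if its restriction to $X_n$ is null. This always holds, since
$$[X_n,R]^G=\prod_{|w|=n}\pi_{d(w)\rho-1}R=0 .$$
In the colimit we obtain an $\mathbb E_\rho$-map $P\to R$. Base change of the pair $(P,\mathbb S)$ gives the $\mathbb E_\sigma$-$R$-algebra $R\otimes_P\mathbb S$.

In particular, each cofibre $R/x_i$ is an $\mathbb E_\sigma$-$R$-algebra. If $R$ is commutative, these algebras are closed under $\otimes_R$ and filtered colimits. This proves the last assertion. ∎

## 5. Proof of Theorem B

Fix a pair $(R,A)$. For an $\mathbb E_\rho$-map $\psi:P^{(n)}\to R$, let $\mathcal L_n(\psi)$ be the space of maps of pairs $(P^{(n)},\mathbb S)\to(R,A)$ over $\psi$. The space $\mathcal L_0$ is contractible. For $\varphi:P\to R$,
$$\mathrm{Map}_{\mathbb E_\sigma\text{-}R\text{-alg}}(R\otimes_P\mathbb S,A)\simeq\lim_n\mathcal L_n(\varphi|_{P^{(n)}}). \tag{3}$$
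For a $G$-spectrum $M$, put
$$O_n(M)=[\Sigma X_n,M]^G=\prod_{|w|=n}\pi_{d(w)\rho}M .$$

An extension $\psi'$ of $\psi:P^{(n-1)}\to R$ over $P^{(n)}$ is a nullhomotopy of $X_n\to R$. So $O_n(R)$ acts on homotopy classes of extensions. We write this action as $\psi'\mapsto\psi'+c$.

**Lemma 5.1.** *For $\ell\in\pi_0\mathcal L_{n-1}(\psi)$ there is a class $o(\psi',\ell)\in O_n(A)$ with the following properties.*

(a) *The fibre of $\mathcal L_n(\psi')\to\mathcal L_{n-1}(\psi)$ over $\ell$ is empty if $o(\psi',\ell)\ne0$. Otherwise it is equivalent to $\mathrm{Map}(\Sigma^2X_n,A)$.*

(b) *With a suitable sign convention for the action, $o(\psi'+c,\ell)=o(\psi',\ell)+\bar c$, where $\bar c$ is the image of $c$ in $O_n(A)$.*

*The same holds for $\mathbb E_1$-$R^e$-algebras and the underlying maps $\psi^e,\psi'^e$. The obstruction classes are compatible with restriction.*

*Proof.* By Theorem 4.2 and Proposition 3.3, $\ell$ determines a map $\alpha:X_n\to\mathrm{Ker}(R,A)$. An extension of $(\psi,\ell)$ to $(P^{(n)},\mathbb S)$ is a nullhomotopy of $\alpha$.

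The extension $\psi'$ is a nullhomotopy of the composite $X_n\to\mathrm{Ker}(R,A)\to R$. Together with $\alpha$, it defines a map
$$X_n\to\mathrm{fib}\big(\mathrm{Ker}(R,A)\to R\big)\simeq\Sigma^{-1}A .$$
Let $o(\psi',\ell)$ be its class. Nullhomotopies of this map are exactly the nullhomotopies of $\alpha$ lying over $\psi'$, which proves (a).

Changing the nullhomotopy $\psi'$ by $c$ changes this map by the composite of $c$ with the connecting map $\Sigma^{-1}R\to\Sigma^{-1}A$. Up to sign, the connecting map is the desuspended unit. This proves (b).

Passing to underlying spectra preserves the pushouts and the free pairs used here. This gives the last two assertions. ∎

A superscript $e$ will denote the non-equivariant versions of these spaces and groups.

**Lemma 5.2.** *Let $A$ be an $\mathbb E_1$-$R^e$-algebra with even homotopy. Then each $\mathcal L_n^e(\psi)$ is empty or connected, and so is $\lim_n\mathcal L^e_n(\varphi|_{P^{(n)}})$.*

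*Proof.* The spectrum $\Sigma^2X_n^e$ is a sum of odd spheres. By Lemma 5.1(a), every fibre of $\mathcal L_n^e\to\mathcal L^e_{n-1}$ is therefore empty or connected. Induction gives the first claim. If the limit is nonempty, the transition maps are onto on $\pi_1$, and the Milnor sequence gives the second. ∎

### The models

Put
$$\Pi_n=\prod_{|w|=n}(R_*/J)_{2d(w)},\qquad \Pi=\prod_{n\ge2}\Pi_n .$$
Since $R$ is strongly even, the map $O_n(R)\to\Pi_n$ is onto. Choose a set-theoretic section $s_n$.

Start with the map $P^{(1)}\to R$ given by the $x_i$. Suppose that $\psi_{c_2,\dots,c_{n-1}}:P^{(n-1)}\to R$ has been defined. Choose one extension $\psi^0_{c_2,\dots,c_{n-1}}$ over $P^{(n)}$, as in the proof of Theorem A, and set
$$\psi_{c_2,\dots,c_n}=\psi^0_{c_2,\dots,c_{n-1}}+s_n(c_n),\qquad c_n\in\Pi_n .$$
Each $c\in\Pi$ thus determines a map $\varphi_c:P\to R$ and an algebra $A_c=R\otimes_P\mathbb S$. By Lemma 4.3 we obtain maps of sets
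$$\Pi\xrightarrow{\ c\mapsto A_c\ }\mathcal Q_\sigma(J)\longrightarrow\mathcal Q_1(J). \tag{4}$$

### The first map in (4) is surjective

Let $A\in\mathcal Q_\sigma(J)$. Its restriction maps are injective because $A$ is even. They are surjective because $R$ is strongly even and $R_*\to\pi_*A^e$ is onto. So $A$ is strongly even, and $O_n(A)=\Pi_n$.

We construct $c$ and compatible points $\ell_n\in\mathcal L_n(\psi_{c_2,\dots,c_n})$ together. For $n=1$, the obstruction is, up to sign, the family of images of the $x_i$ in $A$, which vanishes.

Given $c_2,\dots,c_{n-1}$ and $\ell_{n-1}$, take
$$c_n=-o(\psi^0_{c_2,\dots,c_{n-1}},\ell_{n-1}).$$
By Lemma 5.1, $\ell_{n-1}$ extends to a point $\ell_n$ over $\psi_{c_2,\dots,c_n}$.

By (3) we obtain an algebra map $A_c\to A$. It respects units, so it is an isomorphism on underlying homotopy. It is an equivalence by Lemma 2.1(c).

### The composite in (4) is bijective

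For $A\in\mathcal Q_1(J)$ we have $O_n^e(A)=\Pi_n$. The same induction, using the non-equivariant form of Lemma 5.1, produces $c\in\Pi$ and an equivalence $A_c^e\simeq A$. So the composite is surjective.

Now suppose $A_c^e\simeq A\simeq A^e_{c'}$, and suppose that $c$ and $c'$ agree below $n$. By (3), the two equivalences give points
$$\ell,\ell'\in\mathcal L^e_{n-1}(\psi_{c_2,\dots,c_{n-1}})$$
that extend over $\psi^0+s_n(c_n)$ and $\psi^0+s_n(c_n')$ respectively. By Lemma 5.2, they lie in the same component. Hence
$$o(\psi^0,\ell)+c_n=0=o(\psi^0,\ell)+c_n',$$
and $c_n=c_n'$. By induction, $c=c'$.

It follows that both maps in (4) are bijections. This proves parts (1) and (2).

### Lifting maps

For part (3), write $A=A_c$ and use the spaces $\mathcal L_n$ for the target pair $(R,C)$. The given map $A^e\to C^e$ shows that every $\mathcal L_n^e$ is nonempty. Each is therefore connected by Lemma 5.2.

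Consequently, for any $\ell\in\mathcal L_{n-1}$, the underlying point $\ell^e$ extends to $\mathcal L^e_n$. The obstruction to extending $\ell$ thus restricts to zero. Since $C$ is even, restriction is injective on $O_n(C)$ by Lemma 2.1(a), so the obstruction vanishes.

Induction and (3) give an algebra map $A\to C$. Its underlying map is homotopic to the given one by Lemma 5.2. ∎

## 6. Proof of Theorem C

For commutative $R$, let $N_RA=R\otimes_{NR}NA$ be the norm in $R$-modules. We use the standard description of the dihedral bar construction [DMPR]:
$$\mathrm{THR}^R(A)=A\otimes_{N_RA}A .$$
Its underlying spectrum is $\mathrm{THH}^{R^e}(A^e)$. By Theorem B we may write $A=R\otimes_P\mathbb S$.

### Part (1)

Apply to $P$ the left adjoint of the forgetful functor from commutative rings to $\mathbb E_\rho$-rings. The result $U$ is a connected graded commutative ring, and $P\to R$ factors through a commutative ring map $U\to R$.

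Put $C=U\otimes_P\mathbb S$ and $T=N_UC$. Then $T$ is a connected graded associative algebra and $C$ is a graded $T$-module.

Base change along a commutative ring map preserves tensor products and norms. So base change along $U\to R$ takes $(T,C)$ to $(N_RA,A)$. Base change along the augmentation $U\to\mathbb S$ takes it to $(N(BP),BP)$. In particular,
$$\mathbb S\otimes_TC\simeq\mathbb S\otimes_{N(BP)}BP=B^\sigma BP .$$

By Lemmas 2.2 and 4.1, the $T$-module $C$ has an exhaustive filtration with quotients $\bigoplus_{|w|=n}\Sigma^{(d(w)+1)\rho}T$. Apply $R\otimes_U-$ and then $A\otimes_{N_RA}-$. This gives the asserted filtration of $\mathrm{THR}^R(A)$, whose zeroth stage is the canonical map from $A$. Strong evenness follows from Lemma 2.1(b).

### Part (2)

The module $W$ is $W_r$, where $W_0=R$ and
$$W_j=\mathrm{cofib}\big(W_{j-1}\to W_{j-1}[x_j^{-1}]\big).$$
By regularity, these maps are injective on underlying homotopy. Thus $W$ and $Z$ are strongly even by Lemma 2.1.

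Write $\mathrm{Hom}_R$ for the mapping $G$-spectrum. We first show that $\mathrm{Hom}_R(A,W)$ is strongly even.

Each $A[x_i^{-1}]$ is strongly even with zero underlying spectrum, so it is zero. Hence $\mathrm{Hom}_R(A,M)=0$ whenever some $x_i$ acts invertibly on $M$. It follows that
$$\mathrm{Hom}_R(A,W)\simeq\Sigma^r\mathrm{Hom}_R(A,R).$$

Put $D_j=\Sigma^j\mathrm{Hom}_R(A_{\{1,\dots,j\}},R)$. Lemma 4.3 gives cofibre sequences
$$D_{j-1}\to\Sigma^{-k_j\rho}D_{j-1}\to D_j .$$
The Koszul resolution and the universal coefficient spectral sequence show that $\pi_*D_j^e$ is free of rank one over $R_*/(x_1,\dots,x_j)$, on a class of degree $-2(k_1+\dots+k_j)$. In particular it is even. So the first map in each sequence is injective on underlying homotopy. By Lemma 2.1(c) and induction, every $D_j$ is strongly even. This includes $D_r\simeq\mathrm{Hom}_R(A,W)$.

Since $A$ is a compact $R$-module, $\mathrm{Hom}_R(A,Z)$ is strongly even too. By part (1), $\mathrm{Hom}_R(\mathrm{THR}^R(A),Z)$ is the limit of a tower $(Y_n)$ whose first term and successive fibres are products of spectra $\Sigma^{m\rho}\mathrm{Hom}_R(A,Z)$.

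Each $Y_n$ is therefore strongly even, and the transition maps are onto on underlying homotopy. The limit is the fibre of
$$1-\mathrm{shift}:\prod Y_n\to\prod Y_n,$$
which is also onto on underlying homotopy. By Lemma 2.1(c), the limit is strongly even. Taking $\pi_0$ gives
$$[\mathrm{THR}^R(A),Z]_R\cong[\mathrm{THH}^{R^e}(A^e),Z^e]_{R^e}.$$
Thus any underlying equivalence lifts. The lift is an equivalence by Lemma 2.1(c).

### Part (3)

By part (2), it suffices to prove the underlying statement. We work non-equivariantly and omit the superscripts $e$. Put $W'=\Sigma^{2(k_1+\dots+k_r)}W$.

By the computation of $D_r$, the module $\pi_*\mathrm{Hom}_R(A,W')$ is free of rank one over $R_*/J$, on a class $\tau_0$ of degree zero. By the surjectivity in the tower above, $\tau_0$ extends to a map
$$\tau:\mathrm{THH}^R(A)=A\otimes_{A\otimes_RA^{\mathrm{op}}}A\to W'.$$
Its adjoint is a map of right $A\otimes_RA^{\mathrm{op}}$-modules $A\to\mathrm{Hom}_R(A,W')$. This takes $1$ to $\tau_0$, so it is an equivalence. Under the Azumaya hypothesis, $\tau$ is therefore identified with the evaluation map
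$$\mathrm{Hom}_R(A,W')\otimes_{\mathrm{End}_R(A)}A\to W'.$$

Evaluation is an equivalence with $A$ in place of $W'$. Since $A$ is compact, it is an equivalence on the whole localizing subcategory generated by $A$.

It remains to see that $W'$ lies in this subcategory. The unit of $A$ extends over each $R/x_i$. Multiplying these extensions gives a module equivalence $\bigotimes_iR/x_i\simeq A$. Each $R/x_i^\infty$ is a colimit of shifts of the modules $R/x_i^a$, which are iterated extensions of shifts of $R/x_i$. Hence $W=\bigotimes_iR/x_i^\infty$ lies in the localizing subcategory generated by $A$. So $\tau$ is an equivalence. ∎

## 7. Examples

**Corollary 7.1.** *The equivalence classes of $\mathbb E_\sigma$-$K\mathbb R$-algebras with underlying module $K\mathbb R/2$ are in bijection with $\prod_{n\ge2}\mathbb F_2$. Every such algebra $A$ satisfies $\mathrm{THR}^{K\mathbb R}(A)\simeq K\mathbb R/2^\infty$.*

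*Proof.* By Lemma 4.3 and Theorem B(2), these algebras are exactly the members of $\mathcal Q_\sigma((2))$. Here $d(n)=n-1$ and $(KU_*/2)_{2n-2}=\mathbb F_2$, which gives the count.

The Azumaya condition depends only on the homotopy class of the product. There are two unital $KU$-linear products on $KU/2$, and they are opposite to each other [St]. They are Azumaya by [BL, Corollary 2.15 and §3]. Theorem C(3) applies. ∎

**Corollary 7.2.** *Let $E$ be a Lubin–Tate theory of height $h$ over a perfect field $k$ of characteristic $2$, with $G$ acting by the formal inverse. Let $\mathfrak m=(2,u_1,\dots,u_{h-1})$.*

(a) *Every $\mathbb E_1$-$E^e$-algebra structure on the Morava $K$-theory $E^e/\mathfrak m$ has a unique even $\mathbb E_\sigma$-$E$-algebra refinement $A$, up to equivalence.*

(b) *The equivalence classes are parametrized by the ideal $(q_1,\dots,q_h)^2\subset k[[q_1,\dots,q_h]]$.*

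(c) *$\mathrm{THR}^E(A)$ is always strongly even. Azumaya structures exist at every height, and for each of them*
$$\mathrm{THR}^E(A)\simeq E/(2^\infty,u_1^\infty,\dots,u_{h-1}^\infty).$$

*Proof.* The ring $E$ is commutative and strongly even [HS]. Apply Theorems B and C with all $k_i=0$.

The existence of Azumaya structures comes from [A1, §§3 and 5]. Every homotopy associative product extends to an $\mathbb E_1$-structure, and it is Azumaya when the associated symmetric $h\times h$ commutator matrix is invertible. Start with a tensor product of one-variable products, whose matrix is diagonal. Some diagonal entry is nonzero, because Morava $K$-theory at $2$ has no commutative product. Changing the product allows arbitrary symmetric off-diagonal entries. We can therefore make the matrix block diagonal, with invertible blocks of size at most two. ∎

**Corollary 7.3.** *Give $BP_{\mathbb R}$ the $\mathbb E_\rho$-structure of [QZ1]. Let $J\subset BP_*$ be generated by any subset of $\{2,v_1,v_2,\dots\}$. Then there is a strongly even $\mathbb E_\sigma$-$BP_{\mathbb R}$-algebra with underlying homotopy $BP_*/J$. Every $\mathbb E_1$-$BP$-algebra whose unit induces an isomorphism from $BP_*/J$ has a unique such refinement, up to equivalence.*

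*Proof.* Apply Theorem B. ∎

This includes forms of $BP_{\mathbb R}\langle n\rangle$ and of connective Real Morava $K$-theory, as algebras over $BP_{\mathbb R}$ itself.
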